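\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Rational Concordance of Three-Strand Pretzel Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}

\begin{abstract}
A three-strand pretzel knot is known to be slice exactly when it is ribbon. We prove that it is rationally slice exactly when it is ribbon or an amphichiral double twist knot. All the others, except possibly $P(3,-5,-8)$ and its mirror image, have infinite order in the rational concordance group. The proof applies Donaldson's theorem equivariantly to branched covers of large prime degree.
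\end{abstract}

\maketitle

\section{Introduction}

We work in the smooth category. A knot in $S^3$ is \textit{rationally slice} if it bounds a disk in some rational homology $4$-ball. Such knots form a subgroup of the knot concordance group $\C$, and the quotient $\C_\Q$ is the \textit{rational concordance group}. This subgroup is nontrivial: it contains the figure-eight knot, by an observation of Cochran based on \cite{FS84}, and more generally every strongly negative amphichiral knot \cite{Kaw09}.

The pretzel knots $P(p,q,r)$, where at most one parameter is even, are a standard testing ground for concordance problems. Their sliceness was determined in several stages. Those with a parameter $\pm1$ are $2$-bridge knots and are covered by Lisca's theorem \cite{Lis07}. Greene and Jabuka \cite{GJ11} found the concordance orders when all parameters are odd. Lecuona \cite{Lec15} classified the slice knots with an even parameter, apart from the family
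\[
P_a=P\bigl(a,\,-a-2,\,-\tfrac{(a+1)^2}{2}\bigr),\qquad a\ge3 \text{ odd}.
\]
After partial results in \cite{Lec15,Mil17,KLS21}, Saurabh \cite{Sau26} recently proved that no $P_a$ is algebraically slice. Thus a three-strand pretzel knot is slice if and only if it is ribbon.

These results rest on the double branched cover and on the Fox--Milnor condition. Neither obstructs rational sliceness, since the figure-eight knot fails both tests. Lee \cite{Lee25} classified the rationally slice double twist knots, which are the knots $P(\pm1,p,q)$ with $p$ and $q$ odd. To our knowledge, the classification was otherwise open, both with and without an even parameter. In this paper, we complete it.

\begin{theorem}\label{thm-main}
For a three-strand pretzel knot $K$, the following are equivalent:
\begin{itemize}
\item[(a)] $K$ is rationally slice;
\item[(b)] up to mirror image and orientation, $K$ is isotopic to
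\[
P(p,-p,r),\qquad P(1,p,-p-4),\qquad\text{or}\qquad P(1,p,-p-2)
\]
for some odd integer $p$ and some integer $r$.
\end{itemize}
If $K$ is neither $P(3,-5,-8)$ nor its mirror image, they are also equivalent to:
\begin{itemize}
\item[(c)] $K$ has finite order in $\C_\Q$.
\end{itemize}
\end{theorem}

The first two families in (b) are ribbon. The third consists of the amphichiral double twist knots. Their determinants $(p+1)^2+1$ are not squares unless $p=-1$, which gives the unknot. Hence Theorem \ref{thm-main} contains the slice classification above, and our proof of the obstruction does not use that classification. We also obtain orders in the ordinary concordance group.

\begin{corollary}
Let $K$ be a three-strand pretzel knot other than $P(3,-5,-8)$ and its mirror image. If $K$ is neither ribbon nor an amphichiral double twist knot, then it has infinite order in $\C$. In particular, $P_a$ has infinite order for every odd $a\ge5$.
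\end{corollary}

Friedl, Hambleton, Melvin, and Teichner \cite{FHMT07} applied Donaldson's theorem to cyclic covers to find knots that are not rationally slice. Lee \cite{Lee25} obtained his classification by constructing definite fillings of cyclic branched covers from null-homologous blow-ups and obstructing their lattice embeddings for all large primes. We use this technique too, and regard the lattices as modules over the group ring of the deck group.

Two further ingredients are needed. When all parameters are odd, each pair of columns gives a definite filling. We glue all three fillings to the \emph{same} rational ball and show that a single vector, determined by the metabolizer of that ball, satisfies three congruences. When one parameter is even, the signature reduces the problem to knots obtained by attaching a band to a Hopf link. We straighten the band by sliding it along the fibers of the Hopf fibration. All the resulting crossing changes have the same sign, and this produces a definite filling whose lattice is rigid.

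For $P_3=P(3,-5,-8)$, that lattice has rank one over the group ring. One copy of it does not embed in the standard lattice of the same rank, but two copies do. We therefore leave the order of this one knot undetermined.

\begin{question}
Does $P(3,-5,-8)$ have infinite order in $\C_\Q$?
\end{question}

\subsection*{Organization}
Section \ref{sec-obs} sets up the obstruction over the group ring. Section \ref{sec-odd} treats knots with three odd parameters, and Section \ref{sec-even} treats knots with an even parameter. We assemble the proof of Theorem \ref{thm-main} in Section \ref{sec-proof}.

\section{Equivariant lattice obstruction via branched covers}\label{sec-obs}

In this section, we associate a hermitian lattice to a knot of finite order in $\C_\Q$. Let $\ell$ be an odd prime, and put
\[
\Lambda=\Z[t^{\pm1}],\qquad R=\Lambda/(t^\ell-1),\qquad R_\Q=R\otimes\Q,\qquad z=(1-t)(1-t^{-1}).
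\]
A bar denotes the involution $t\mapsto t^{-1}$. For $x\in R$, the constant term of $x\bar x$ is the sum $\|x\|^2$ of the squares of the coefficients of $x$. We call the elements $\pm t^m$ \textit{trivial units}.

We normalize the Alexander polynomial by $\overline{\Delta_K}=\Delta_K$ and $\Delta_K(1)=1$. It is invertible in $R_\Q$, and the $\ell$-fold branched cover satisfies $|H_1(\Sigma_\ell(K))|=|R/\Delta_K|$. The signature is a homomorphism on $\C_\Q$ \cite{CO93,CK02}. Thus a knot of finite order in $\C_\Q$ has $\sigma(K)=0$, and therefore $\Delta_K(-1)>0$.

\begin{theorem}[{\cite[Theorem 1.2 and its proof]{Lee25}}]\label{thm-ball}
Suppose that $K$ bounds a disk in a rational ball. For every sufficiently large prime $\ell$, the $\ell$-fold cyclic cover of the ball branched along the disk is a rational ball $V$ with boundary $\Sigma_\ell(K)$.
\end{theorem}

For a disk in $B^4$, this holds for every prime \cite{CG78}. Since the deck transformation extends over $V$, the kernel $M$ of $H_1(\Sigma_\ell(K))\to H_1(V)$ is an $R$-submodule. As usual, $|M|^2=|H_1(\Sigma_\ell(K))|$ and the linking form vanishes on $M$.

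Next we describe the definite pieces. Let $\gamma_1,\dots,\gamma_n$ be an unlink in the complement of a knot $J$, each component having linking number zero with $J$. Suppose that surgery on the $\gamma_j$ with coefficients $\varepsilon_j=\pm1$ turns $J$ into $K$. Attaching $2$-handles along all their lifts gives a cobordism $Z$ from $\Sigma_\ell(J)$ to $\Sigma_\ell(K)$, which we call a \textit{twisting cobordism}. Choose one lift $\tilde\gamma_j$ of each curve. The cores $h_j$ of the corresponding handles form an $R_\Q$-basis of $H_2(Z,\Sigma_\ell(J);\Q)\cong H_2(Z;\Q)$. We record the intersection form as the hermitian pairing
\[
\ip{u}{v}=\sum_{m\in\Z/\ell}(u\cdot t^mv)\,t^m,
\]
which is linear in $u$. Then
\[
\ip{h_i}{h_j}=\varepsilon_i\delta_{ij}+\eta_{ij},\qquad
\eta_{ij}=\sum_m\operatorname{lk}(\tilde\gamma_i,t^m\tilde\gamma_j')\,t^m,
\]
where $\gamma_j'$ is the $0$-framed parallel of $\gamma_j$. The $\eta_{ij}$ are versions of the function of Kojima and Yamasaki \cite{KY79}, and the next formula is standard.

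\begin{lemma}\label{lem-det}
We have $\det(\ip{h_i}{h_j})=\varepsilon_1\cdots\varepsilon_n\,\Delta_K/\Delta_J$. If $J$ is the unknot, this holds in $\Lambda$, with linking numbers taken in the infinite cyclic cover.
\end{lemma}

\begin{proof}
Present $J$ by $\pm1$-surgeries on null-homologous curves in the complement of an unknot. The equivariant linking matrix of these curves presents the Alexander module of $J$ \cite[Section 7C]{Rol76}. Its determinant is symmetric, so it equals $\pm\Delta_J$. Adding the $\gamma_j$ gives a larger matrix with determinant $\pm\Delta_K$. The matrix $(\ip{h_i}{h_j})$ is the Schur complement of the first matrix in the second. Setting $t=1$ determines the sign.
\end{proof}

Call a hermitian $R$-module \textit{standard} if it has an orthonormal basis. Its \textit{unit vectors}, those with $\ip uu=1$, are the basis vectors multiplied by trivial units. Two unit vectors are either orthogonal or differ by a trivial unit. If $\ip vv$ is the constant $2$ or $3$, then $v$ is a sum of that many mutually orthogonal unit vectors, as one sees by taking the constant term and then setting $t=1$.

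\begin{proposition}\label{prop-standard}
Suppose that $\#_NK$ is rationally slice, and let $\ell$, $V$, and $M$ be as above for this connected sum. For $s=1,\dots,N$, let $Z_s$ be a twisting cobordism from $\Sigma_\ell(J_s)$ to $\Sigma_\ell(K)$, where $J_s$ is slice. Let $B_s$ be the cover of $B^4$ branched along a slice disk for $J_s$. Suppose that the $Z_s$ are definite of the same sign, and orient
\[
X=\bigl(\natural_s(B_s\cup Z_s)\bigr)\cup-V
\]
so that it is positive definite. Then $U=H_2(X)/\mathrm{torsion}$ is standard, and $U\otimes\Q=\bigoplus_sH_2(Z_s;\Q)$.
\end{proposition}

\begin{proof}
We take the boundary connected sum at points of the branch sets, so that $\Z/\ell$ acts on $X$. The last assertion follows from the Mayer--Vietoris sequence. By Donaldson's theorem \cite{Don87}, the intersection form of a closed, oriented, smooth, positive definite $4$-manifold has an orthonormal $\Z$-basis. Since $\ell$ is odd, we can choose the signs of the basis vectors so that $t$ permutes them. The trace of $t$ is zero because $U\otimes\Q$ is free over $R_\Q$. Hence all orbits are free, and orbit representatives form an orthonormal $R$-basis.
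\end{proof}

There are two evident sources of vectors in $U$. An $R$-linear combination of cores in $Z_s$ lies in $U$ if its boundary is null-homologous in $B_s$. An $R$-linear combination of cocores lies in $U$ if its boundary belongs to $M$. Suitably oriented, the cocores form the basis of $U\otimes\Q$ dual to the cores.

We finish with two algebraic lemmas. The first is an equivariant form of the familiar rigidity of chains of twos, as used in \cite{Lis07,GJ11,Lee25}.

\begin{lemma}\label{lem-chain}
Let $U$ be standard and $n\ge2$. Suppose that $\rho_1,\dots,\rho_{n-1}\in U$ satisfy $\ip{\rho_j}{\rho_j}=2$, $\ip{\rho_j}{\rho_{j+1}}=-1$, and $\ip{\rho_i}{\rho_j}=0$ for $|i-j|>1$. Suppose that $v\in U$ is orthogonal to $\rho_j$ for $j>1$, and that $\ip v{\rho_1}$ is odd at $t=1$. Then there are mutually orthogonal unit vectors $e_1,\dots,e_n$ with $\rho_j=e_j-e_{j+1}$. Moreover, if $\ip\rho\rho=2$ and $\rho$ is orthogonal to $v$ and to all $\rho_j$, then $\rho$ is orthogonal to all $e_j$.
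\end{lemma}

\begin{proof}
Write $\rho_1=e_1-e_2$. If $n\ge3$, then $\rho_2$ involves exactly one of $e_1,e_2$, by parity. After replacing $(e_1,e_2)$ by $(-e_2,-e_1)$ if necessary, $\rho_2=e_2-e_3$. For $j\ge3$, the vector $\rho_j$ has a common coefficient $c$ on $e_1,\dots,e_{j-1}$ and coefficient $c+1$ on $e_j$. If $c\ne0$, then $j=3$ and $c=-1$. This gives $\rho_1+\rho_3=-2e_2$, contrary to the assumption on $v$. Thus $c=0$ and $\rho_j=e_j-e_{j+1}$.

The coefficients of $\rho$ on the $e_j$ are all equal. If they are nonzero, then $n=2$ and $\rho$ is a trivial unit times $e_1+e_2$. But then $\ip v\rho$ is odd at $t=1$.
\end{proof}

\begin{lemma}\label{lem-large}
Fix an Alexander polynomial $\Delta$ and an integer $n\neq0$. For all sufficiently large primes $\ell$, the following hold.
\begin{itemize}
\item[(a)] Both $n$ and $1-t$ are units of $R/\Delta$.
\item[(b)] If $g\in R$ satisfies $g\bar g=\Delta$, then there are $c>0$ and $G\in\Lambda$ with $G\bar G=\Delta(t^c)$ such that $G$ and $g$ have the same nonzero coefficients, up to order.
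\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Delta\equiv1$ modulo $1-t$. For each prime $p\mid n$, the polynomial $\Delta$ has finitely many roots in $\overline{\mathbb F}_p^{\,\times}$, and $1$ is not one of them. For large $\ell$, none has order $\ell$. Hence $(p,\Delta)=R$.

(b) Let $C$ be the constant term of $\Delta$, and let $d\ge1$ bound the absolute values of its exponents. Take $\ell>(4d)^{C+1}$. Since $\|g\|^2=C$, at most $C$ exponents occur in $g$. By the pigeonhole principle, there is a nonzero residue $c$ modulo $\ell$ such that $c$, and $cm$ for every exponent $m$ of $g$, have representatives in $(-\ell/4d,\ell/4d)$. We may take $c>0$. Apply the automorphism $t\mapsto t^c$ of $R$ to $g$, and lift the result to $G\in\Lambda$ using these representatives. Then $G\bar G$ and $\Delta(t^c)$ agree in $R$ and have all exponents in $(-\ell/2,\ell/2)$, so they are equal.
\end{proof}

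\section{Pretzel knots with odd parameters}\label{sec-odd}

In this section, $K=P(p_1,p_2,p_3)$ with all $p_i$ odd, and indices are taken modulo $3$. Put
\[
n_i=\frac{p_i+p_{i+1}}2,\qquad\text{so that}\qquad p_i=n_{i-1}+n_i-n_{i+1}.
\]
We assume throughout that \textit{no $n_i$ is zero, $\#_NK$ is rationally slice, and $\ell$ is sufficiently large}. We first derive a congruence modulo each $n_i$. We then solve the three congruences, which leaves one unwanted family. Finally, we exclude that family by using different fillings on different summands.

For odd $p$, define $f_p=1+\frac{p-1}2(1-t)$. Then
\[
f_{-p}=t\bar f_p,\qquad f_p-f_q=\tfrac{p-q}2(1-t),\qquad f_p\bar f_p=1+\tfrac{p^2-1}4z.
\]
Let $F$ be the standard Seifert surface, consisting of two disks and three bands. Identify $H_1(F)$ with $\{x\in\Z^3:x_1+x_2+x_3=0\}$, where $x_i$ counts passages through band $i$. Up to an overall sign and transposition, fixed by orientation conventions, the Seifert form is
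\[
\tfrac12\sum_ip_ix_iy_i+\tfrac12(x_1y_2-x_2y_1).
\]
The second term is invariant under cyclic permutation of the indices. It follows that $\Delta=\Delta_K=1+Dz$, where
\begin{equation}\label{eq-D}
4D+1=p_i^2-4n_{i-1}n_i,\qquad \Delta=f_{p_i}\bar f_{p_i}-n_{i-1}n_iz.
\end{equation}
Since $\Delta(-1)>0$, we have $D\ge0$. By Lemma \ref{lem-large}(a) and \eqref{eq-D}, the elements $n_i$, $1-t$, and $f_{\pm p_i}$ are units of $R/\Delta$.

Let $\gamma_i$ be the meridian of band $i$, whose linking number with $x\in H_1(F)$ is $x_i$. We use the same symbol for its lift to a fixed lift of $S^3-F$. The Seifert presentation shows that $H=H_1(\Sigma_\ell(K))$ is generated over $R$ by the $\gamma_i$, and that
\begin{equation}\label{eq-rel}
\gamma_1+\gamma_2+\gamma_3=0,\qquad f_{p_i}\gamma_i+f_{-p_{i+1}}\gamma_{i+1}=0.
\end{equation}
The second relation comes from the curve through bands $i$ and $i+1$. Here the generator $t$ is chosen once, for all $i$ and all values of the parameters. Eliminating $\gamma_i$ gives
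\begin{equation}\label{eq-gen}
n_i(1-t)\gamma_{i+1}=-f_{p_i}\gamma_{i+2}.
\end{equation}
Since $\Delta$ annihilates $H$, each $\gamma_i$ generates $H$ by itself, and $H\cong R/\Delta$.

Fix one rational ball $V$ for $\#_NK$ as in Theorem \ref{thm-ball}, with kernel $M\subset H^N$. Give $R^N$ its standard pairing and orthonormal basis $\bb_1,\dots,\bb_N$.

\begin{proposition}\label{prop-cong}
Let $\bi=(i_1,\dots,i_N)$ be indices with $n_{i_1}=\dots=n_{i_N}$, and let $n=|n_{i_1}|$. The module
\[
I(\bi)=\{x\in R^N:(x_1\gamma_{i_1+2},\dots,x_N\gamma_{i_N+2})\in M\}
\]
has an $R$-basis $g_1,\dots,g_N$ such that
\[
\ip{g_s}{g_{s'}}=\delta_{ss'}\Delta,\qquad g_s\equiv f_{p_{i_s}}\bb_s\pmod n.
\]
\end{proposition}

\begin{proof}
Fix $s$, and write $i=i_s$ and $a_s=f_{-p_i}$. Let $J_s$ be obtained from $K$ by replacing $p_{i+1}$ with $-p_i$. Then $\Delta_{J_s}=a_s\bar a_s$. On the Seifert surface of $J_s$, the curve through bands $i$ and $i+1$ is an unknot with self-linking zero. Surgery along it gives a slice disk, and both push-offs of the curve bound disks in the complement of this disk. Their difference is homologous to $\pm\gamma_{i+2}$ in the complement of the surface. Thus $\gamma_{i+2}=0$ in $H_1(B_s)$. Relation \eqref{eq-rel} for $J_s$, with index $i+1$, now gives
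\begin{equation}\label{eq-kill}
a_s\gamma_{i+1}=0\quad\text{in }H_1(B_s).
\end{equation}

The knot $K$ is obtained from $J_s$ by surgery on $n$ parallel copies of $\gamma_{i+1}$, with a common coefficient $\pm1$ that is independent of $s$. Let $h_{s,1},\dots,h_{s,n}$ be the cores. By Lemma \ref{lem-det}, after a possible overall change of orientation,
\[
\ip{h_{s,j}}{h_{s,k}}=\delta_{jk}+\eta_s,\qquad 1+n\eta_s=\frac{\Delta}{a_s\bar a_s}.
\]
The last expression is positive at every $\ell$-th root of unity. So the form is positive definite, and Proposition \ref{prop-standard} gives a standard module $U$ of rank $Nn$. It contains the differences $h_{s,j}-h_{s,j+1}$ and, by \eqref{eq-kill}, the vectors $a_sh_{s,j}$. Put $v_s=a_sh_{s,1}$ and $\hat h_s=\sum_jh_{s,j}$, and define
\[
\phi:R_\Q^N\longrightarrow U\otimes\Q,\qquad\phi(x)=\sum_s\frac{a_sx_s}{\Delta}\,\hat h_s.
\]
This is an isomorphism onto the orthogonal complement of the differences, and
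\begin{equation}\label{eq-phi}
\ip{\phi(x)}{\phi(y)}=\frac{n\ip xy}{\Delta},\qquad\ip{\phi(x)}{v_s}=x_s.
\end{equation}

By Lemma \ref{lem-chain}, applied with $v=v_s$, the module $U$ has an orthonormal basis $\{e_{s,j}\}$ such that $h_{s,j}-h_{s,j+1}=e_{s,j}-e_{s,j+1}$. If $n=1$, take any orthonormal basis. The vectors $E_s=\sum_je_{s,j}$ form a basis of $U\cap\operatorname{im}\phi$. Put $g_s=t\,\phi^{-1}(E_s)$. By \eqref{eq-phi}, we have $g_s\in R^N$ and $\ip{g_s}{g_{s'}}=\delta_{ss'}\Delta$.

Pairing with the differences shows that the coefficients of $v_{s'}$ on $e_{s,1},\dots,e_{s,n}$ are all equal, except that the first exceeds the others by $a_s$ when $s'=s$. Therefore $\ip{E_s}{v_{s'}}\equiv\delta_{ss'}\bar a_s\pmod n$. Since $t\bar a_s=f_{p_{i_s}}$, this is the required congruence.

It remains to show that the $g_s$ span $I(\bi)$. Both their span and $I(\bi)$ have index $|H|^{N/2}$ in $R^N$. So it suffices to prove that $\phi(x)\in U$ for $x\in I(\bi)$. Since $\bar a_s$ is a unit modulo $\Delta$, we can write $x_s=\bar a_sy_s+\Delta y_s'$ with $y_s,y_s'\in R$. Then
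\[
\phi(x)=\sum_sy_s\,\phi(\bar a_s\bb_s)+\sum_sy_s'a_s\hat h_s,
\]
and the second sum lies in $U$. The vector $\phi(\bar a_s\bb_s)$ pairs to $1$ with each $h_{s,j}$, so it is the sum of the corresponding $n$ cocores. Each belt circle is homologous to $\pm\gamma_{i_s+1}$, with a sign independent of $s$ and $j$. Hence the boundary of the first sum is $\pm(ny_s\gamma_{i_s+1})_s\in H^N$. By \eqref{eq-gen}, multiplying this by the unit $1-t$ of $R/\Delta$ gives $\pm t(x_s\gamma_{i_s+2})_s\in M$. Thus the first sum lies in $U$ as well.
\end{proof}

We need two elementary facts in order to solve the congruences. The computation in part (a) appears in the proof of \cite[Theorem 4.5]{Lee25}.

\begin{lemma}\label{lem-elem}
\begin{itemize}
\item[(a)] Suppose that $x\in R$ satisfies $x\bar x=\Delta$ and $x(1)=1$. Then either $x=t^mf_w$ with $w^2=4D+1$, or $x$ has exactly three nonzero coefficients $a,-a,1$, where $a^2=D$.
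\item[(b)] If $f_w\equiv t^mf_p\pmod n$, then $w\equiv p\pmod{2n}$ or $w\equiv-p\equiv\pm1\pmod{2n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $D=0$, then $x=t^mf_1$. Otherwise, take $G=a_0+\dots+a_ct^c$ as in Lemma \ref{lem-large}(b). Then $a_0a_c=-D$ and $\sum a_j^2=1+2D$, so
\[
(a_0+a_c)^2+\sum_{0<j<c}a_j^2=1.
\]
If some middle coefficient is nonzero, we obtain the second alternative. Otherwise $x$ has two nonzero coefficients. Their exponents are adjacent because $x\bar x=\Delta$, and we obtain the first alternative.

(b) If $n=\pm1$ or $t^m=1$, then $w\equiv p\pmod{2n}$. Otherwise the exponent sets $\{0,1\}$ and $\{m,m+1\}$ share at most one element. Both $f_w$ and $f_p$ are then monomials modulo $n$, so each of $w,p$ is $\pm1$ modulo $2n$.
\end{proof}

\begin{lemma}\label{lem-odd}
Up to permutation and an overall sign, $(p_1,p_2,p_3)$ has one of the forms
\[
(1,p,-p-4),\qquad(1,p,-p-2),\qquad(n,n,-3n)\ \text{ with } n\ge3.
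\]
\end{lemma}

\begin{proof}
Since every $\gamma_i$ generates $H$ and $M$ is a submodule, $I(i,\dots,i)$ is independent of $i$. Choose $x$ in this module with $\ip xx=\Delta$. For each $i$, the vector $x$ is a trivial unit times one of the basis vectors in Proposition \ref{prop-cong}. Since $\sum_sx_s(1)^2=1$, we may assume that $x_1(1)=1$ and $x_s(1)=0$ for $s>1$. It follows that, for every $i$,
\begin{equation}\label{eq-three}
x_1\equiv t^{m_i}f_{p_i}\pmod{n_i},\qquad x_s\equiv0\pmod{n_i}\quad(s>1).
\end{equation}

Let $L=\operatorname{lcm}(|n_1|,|n_2|,|n_3|)$. If $x_s\neq0$ for some $s>1$, then $1+2D=\sum_s\|x_s\|^2\ge1+2L^2$. Otherwise Lemma \ref{lem-elem}(a) applies to $x_1$. In its second alternative, \eqref{eq-three} forces every $n_i$ to divide $a$, so again $D\ge L^2$. Thus there are two cases.

\medskip
\noindent\textbf{Case 1.} $x_1=t^mf_w$ with $w^2=4D+1$.
\medskip

For $y=\pm w$, put $\alpha_i(y)=(y-p_i)/2n_i$. Then $\alpha_{i-1}(y)+1=(y+p_i)/2n_{i-1}$, so \eqref{eq-D} gives
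\[
\alpha_i(y)\bigl(\alpha_{i-1}(y)+1\bigr)=-1.
\]
In particular, no $\alpha_i(y)$ is zero. By Lemma \ref{lem-elem}(b), for each $i$ either $\alpha_i(w)\in\Z$, or $\alpha_i(-w)\in\Z$ and $\gcd(w,n_i)=1$. Hence, for some $y=\pm w$ and some $i$, both $\alpha_{i-1}(y)$ and $\alpha_i(y)$ are integers. The displayed identity forces
\[
\alpha_{i-1}(y)=-2,\qquad\alpha_i(y)=1,\qquad\alpha_{i+1}(y)=-\tfrac12.
\]
The first two equations say that $y=p_i+2n_i=-p_i-2n_{i-1}$. They give $n_{i+1}=-2p_i$.

Since $\alpha_{i+1}(y)$ is not an integer, the number $\alpha_{i+1}(-y)=-\frac12+\frac y{2p_i}$ must be one. Thus $p_i$ divides $y$. Being odd, it then divides $n_1$, $n_2$, and $n_3$. On the other hand, the same computation shows that the three numbers $\alpha_j(w)$ cannot all be integers, so some $n_j$ is coprime to $w$. Therefore $p_i=\pm1$. Since $p_{i-1}+p_{i+1}=-4p_i$, we obtain the first family.

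\medskip
\noindent\textbf{Case 2.} $D\ge L^2$.
\medskip

Let $n\ge n'$ be the two largest of $|n_1|,|n_2|,|n_3|$. By \eqref{eq-D},
\[
4L^2<4D+1=n_1^2+n_2^2+n_3^2-2(n_1n_2+n_2n_3+n_3n_1)\le n^2+4nn'.
\]
For the last inequality, fix the variable of largest absolute value. The expression is convex in the other two, so it suffices to check the corners of $[-n',n']^2$. Since $L$ is a multiple of $n$, we get $L=n$ and $n'>3n/4$. Thus every $n_i$ divides $n$, and $n'=n$.

Suppose that $n$ and $-n$ do not both occur among the $n_i$. After changing all signs, we may assume that $n_{i-1}=n_i=n$ and $-n/2\le n_{i+1}\le n$. Then $n\le p_i\le5n/2$, so $4D+1=p_i^2-4n^2\le9n^2/4$, a contradiction.

Hence $n_{i-1}=-n_i=\pm n$ for some $i$. Then $|p_i|=|n_{i+1}|\le n$, and the other two parameters are $\pm2n-p_i$. By \eqref{eq-three}, we have $f_{-p_i}\equiv f_{p_{i-1}}\equiv t^mf_{p_i}\pmod n$ for some $m$. Lemma \ref{lem-elem}(b) gives $|p_i|=1$ or $|p_i|=n$. These are the second and third families.
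\end{proof}

\begin{lemma}\label{lem-multiple}
The third family in Lemma \ref{lem-odd} does not occur.
\end{lemma}

\begin{proof}
Suppose that $(p_1,p_2,p_3)=(n,n,-3n)$ with $n\ge3$. Then $n_2=n_3=-n$ and $4D+1=5n^2$. Proposition \ref{prop-cong} applies to every $\bi\in\{2,3\}^N$. Its first basis vector $x=g_1$ satisfies $x\equiv f_n\bb_1\pmod n$, since $f_{-3n}\equiv f_n\pmod n$. In particular, $x_1(1)=1$ and $x_s(1)=0$ for $s>1$.

We cannot have $x_1\bar x_1=\Delta$. Indeed, $5n^2$ is not a square, and $f_n$ has exactly two nonzero coefficients modulo $n$, so both alternatives of Lemma \ref{lem-elem}(a) fail. Thus $x_s\ne0$ for some $s>1$, and $\|x_s\|^2\ge2n^2$. Since $\sum_s\|x_s\|^2=(5n^2+1)/2$, this $s$ is unique and $\|x_1\|^2\le(n^2+1)/2$. The congruence now forces $x_1=f_{\pm n}$. Then $x_s\bar x_s=n^2z$, so
\begin{equation}\label{eq-pair}
x_1=f_{\pm n},\qquad x_s=\pm t^mn(1-t).
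\end{equation}

Both are units of $R/\Delta$. So $M$ contains an element supported on the summands $1$ and $s$, each of whose two components generates $H\ne0$. The linking form is nonsingular on $H$ and vanishes on the submodule $M$. It follows that $s$ is independent of $\bi$, and that $M$ has no nonzero element supported on the first summand. Hence there is a unique $y\in R/\Delta$ such that $M$ contains the element with components $y\gamma_1$ and $\gamma_1$ in these two summands and zero elsewhere.

By \eqref{eq-rel}, we have $\gamma_2=-u\gamma_1$, where $u=f_n/f_{-n}\in R/\Delta$. Take $(i_1,i_s)=(2,2)$, $(3,2)$, and $(2,3)$ in turn. The corresponding ratios $x_1/x_s$ are $y$, $-yu^{-1}$, and $-yu$. By \eqref{eq-pair}, two of them agree up to a trivial unit. Therefore $u^2$ is a trivial unit, and $u^{2\ell}=\pm1$.

We now compare orders. In $R/\Delta$ we have $f_n\bar f_n=-n^2z$, so
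\[
u+u^{-1}-2=\frac{(f_n-f_{-n})^2}{f_nf_{-n}}=\frac{-n^2z}{f_n\bar f_n}=1.
\]
The subring generated by $u$ is finite, so it contains the inverse of each of its elements that is invertible in $R/\Delta$. The identities
\[
\bigl(\tfrac{n+1}2u+\tfrac{n-1}2\bigr)f_{-n}=n,\qquad(u-1)f_{-n}=n(1-t)
\]
show that it contains $f_{-n}$ and then $t$. Thus $R/\Delta$ is a quotient of $\Z[u]/(u^2-3u+1,\,u^{2\ell}\mp1)$. The latter ring has order at most $7^\ell+3$, because $\bigl((3+\sqrt5)/2\bigr)^2<7$. However, $D\ge11$, and
\[
|R/\Delta|=\prod_{\omega^\ell=1}\bigl(1+D|1-\omega|^2\bigr)\ge D^{\ell-1}\ell^2\ge11^{\ell-1}\ell^2.
\]
This is a contradiction.
\end{proof}

\section{Pretzel knots with an even parameter}\label{sec-even}

In this section, $K=P(p,q,r)$ with $p,q$ odd and $r$ even. The first two columns close up to the $2$-braid link $T(2,p+q)$, and the third column is a band attached compatibly with the braid orientation. Such a band changes the signature by at most one. Since $|\sigma(T(2,m))|=|m|-1$ for $m\neq0$, the condition $\sigma(K)=0$ implies $p+q\in\{0,\pm2\}$. When $p+q\neq0$, we may therefore assume, up to mirror image and orientation, that
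\[
K=P(2k+1,\,1-2k,\,r),\qquad k\ge0.
\]
We first construct a definite twisting cobordism from the unknot, and then obstruct embeddings of its lattice.

\begin{lemma}\label{lem-filling}
If $k\le1$, then $K$ is a twist knot. Suppose that $k\ge2$ and $\sigma(K)=0$, and write $\Delta_K(-1)=4\kappa+1$ with $\kappa\ge0$. Then there is a twisting cobordism from $S^3$, the branched cover of the unknot, to $\Sigma_\ell(K)$ whose form is, up to an overall sign,
\begin{equation}\label{eq-gram}
\ip{h_i}{h_j}=\delta_{ij}+z\,w_i\bar w_j.
\end{equation}
Here the list $w_1,\dots,w_n$ consists of $\kappa$ copies of $1$ and $k-d$ copies of $1-t^{2d}$ for each $d=1,\dots,k-1$. In particular, the cobordism is definite.
\end{lemma}

\begin{proof}
We begin by describing the band in coordinates. On $S^3=\{(\xi_1,\xi_2)\}\subset\mathbb C^2$, put $\zeta=\xi_1/\xi_2$ and $\theta=\arg\xi_2$. The Hopf link $\Gamma=\{\zeta=\pm1\}$ is a closed $2$-braid with axis $\{\zeta=\infty\}$ and pages $\{\theta=\text{const}\}$. It has one half twist over each of $[0,\pi]$ and $[\pi,2\pi]$.

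Let $\psi$ be a diffeomorphism which rotates the disk $\{|\zeta|\le2\}$ in each page, by an angle increasing from $0$ to $2\pi k$ over $[0,\pi]$ and returning to $0$ over $[\pi,2\pi]$. Let the angle decrease monotonically to zero across $2\le|\zeta|\le3$. Then $\psi$ is isotopic to the identity. The braid $\psi(\Gamma)$ has $2k+1$ half twists over the first interval and $1-2k$ over the second, so it forms the first two columns of the pretzel diagram. The core of the third column is the arc
\[
\tau_0=\{\xi_1>0,\ \xi_2\in\mathbb R,\ |\zeta|\ge1\},
\]
which crosses the outer region of the diagram from the page $\theta=0$ to the page $\theta=\pi$. Thus, up to mirror image, $K$ is obtained from $\Gamma$ by attaching a band along $\tau=\psi^{-1}(\tau_0)$.

On $\{\zeta\ne0\}$, use $\zeta$ and the \textit{height} $(\arg\xi_1)/2\pi\in\mathbb R/\Z$ as coordinates. The Hopf fibers, including the components of $\Gamma$, are the vertical circles. The arc $\tau$ runs at height $0$ along the real ray from $\zeta=1$ to $\zeta=\infty$. It continues along the negative real axis, spirals $k$ times in the annulus $2\le|\zeta|\le3$, and ends at $\zeta=-1$. On this second half $\theta=\pi$, so the height changes by one in each turn. Lift the height to a real function on $\tau$ starting at $0$. The projection of $\tau$ to the $\zeta$-sphere has $k$ double points. At the $j$-th, the two heights differ by $j-\frac12$. The sign of this difference, and the direction in which the spiral crosses the ray, are the same for all $j$.

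Now multiply the real height function by a parameter decreasing from $1$ to a small positive number. The end of the arc slides along $\Gamma$, and its interior stays disjoint from $\Gamma$. The arc passes through itself exactly when the height difference at a double point is an integer $d$. At the $j$-th double point, this happens once for each $d=1,\dots,j-1$. So there are $k-d$ crossing changes of type $d$, and all the crossing changes have the same sign. At a change of type $d$, the loop cut off from the arc lies over the disk $\{|\zeta|\ge2\}$ and winds $d$ times around the fiber. Its linking number with $\Gamma$ is $\pm2d$.

At the end of the deformation, the part of the arc over $\{|\zeta|\ge2\}$ lies in a ball and has monotone height. It is therefore unknotted, and the whole arc is isotopic to $\tau_0$. A band along $\tau_0$, compatible with the orientation, gives a twist knot $P(1,1,r')$ with $r'$ even. For $k\le1$ there were no crossing changes, which proves the first assertion.

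Each crossing change is realized by $\pm1$-surgery on the boundary of a disk which misses $\Gamma$ and meets the core of the band twice, in opposite directions. The surgery coefficient is determined by the sign of the crossing change. Any twisting this adds to the band is absorbed into $r'$. We then untwist the band by surgeries of a single sign on parallel copies of its meridian $\beta$, reaching the unknot $O=P(1,1,0)$. All the disks can be chosen disjoint. Reversing these surgeries gives a twisting cobordism to $\Sigma_\ell(K)$.

To compute its form, remove a neighborhood of the band from each disk. This gives disjoint planar surfaces in the complement of $O$, which lift to the infinite cyclic cover. They show that, for suitable lifts and orientations, the $j$-th surgery curve is homologous to $w_j\tilde\beta$ in the complement of the other curves. Here $w_j=1$ for a meridian and $w_j=1-t^{2d}$ for a change of type $d$. Hence $\eta_{ij}=w_i\bar w_j\eta_\beta$, where $\eta_\beta$ is the equivariant self-linking of $\beta$. A single twist along $\beta$ gives a trefoil or a figure-eight knot, so $\eta_\beta=\varepsilon z$ with $\varepsilon=\pm1$, by Lemma \ref{lem-det}.

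It remains to check that all surgery coefficients equal $\varepsilon$. Let $\delta\varepsilon$ be the common coefficient for the crossing changes, and let $\kappa'\varepsilon$ be the sum of the coefficients for the meridians. Lemma \ref{lem-det} gives
\[
\Delta_K=1+z\Bigl(\kappa'+\delta\sum_{d=1}^{k-1}(k-d)(1-t^{2d})(1-t^{-2d})\Bigr).
\]
This holds for every even $r$, and $\delta$ does not depend on $r$. The top term is $\delta t^{2k-1}$. For $r=0$, the knot is $T(2,2k+1)\#T(2,1-2k)$, whose Alexander polynomial has top term $t^{2k-1}$. So $\delta=1$. For the given $r$, evaluation at $t=-1$ gives $\kappa'=\kappa\ge0$.
\end{proof}

\begin{lemma}\label{lem-even}
Let $k\ge2$, $\kappa\ge0$, and $(k,\kappa)\ne(2,0)$, and let $\ell$ be sufficiently large. For $N\ge1$, a standard module of rank $Nn$ cannot contain $N$ mutually orthogonal families $h_1,\dots,h_n$, each satisfying \eqref{eq-gram}.
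\end{lemma}

\begin{proof}
Suppose that it does. Order each family so that $w_1=1$ if $\kappa\ge1$, and $w_1=1-t^2$ if $\kappa=0$. Put $q_j=w_j/w_1\in\Lambda$. For each family, consider
\[
\Phi=\Bigl\{\sum_ja_jh_j:\ a_j\in R,\ \sum_ja_jq_j=0\Bigr\}.
\]
It is generated by the vectors $\rho_j=h_j-q_jh_1$ with $j\ge2$. An element $\sum a_ih_i$ of $\Phi$ pairs with $h_j$ to give $a_j$. In particular,
\begin{equation}\label{eq-rho}
\ip{\rho_j}{h_j}=1,\qquad\ip{\rho_j}{h_1}=-q_j,\qquad\ip{\rho_i}{\rho_j}=\delta_{ij}+q_i\bar q_j.
\end{equation}
In both cases below, we determine the embedding of $\Phi$ and then show that it leaves no room for $h_1$.

\medskip
\noindent\textbf{Case 1.} $\kappa\ge1$.
\medskip

Suppose that $\ip vv=3-t^m-t^{-m}$ with $t^m\ne1$. Then $v$ has three nonzero integer coordinates, all $\pm1$. So $v$ is either an $R$-multiple of a unit vector, or has the form $u+(1-t^m)u'$ for orthogonal unit vectors $u,u'$.

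Call $j$ \textit{long} if $w_j\ne1$. Long indices exist because $k\ge2$. For such $j$, the vector $\rho_j$ is not of the form $cu$ with $u$ a unit vector. Otherwise $\ip{\rho_j}{h_j}=1$ would make $c\bar c=1+q_j\bar q_j$ a unit of $R$, whereas the product of its values at the $\ell$-th roots of unity exceeds $1$. Hence
\[
\rho_j=u_j-q_jv_j
\]
for orthogonal unit vectors $u_j,v_j$.

Next, suppose that $h_1=ca$ for a unit vector $a$, so that $c\bar c=1+z$. Then $\ip{\rho_j}a\,\bar c=-q_j$. Thus $\ip{\rho_j}a$ is nonzero and vanishes at $t=1$, so it is a trivial unit times $q_j$. Multiplying the equation by its conjugate gives $zq_j\bar q_j=0$, which is false. Hence
\[
h_1=a+(1-t)b
\]
for orthogonal unit vectors $a,b$.

\medskip
\noindent\textbf{Claim 1.} Let $u,v$ be orthogonal unit vectors and $q=1-t^{2d}$ with $1\le d<k$. If $\ip{u-qv}{h_1}=-\epsilon q$ with $\epsilon\in\{0,1\}$, then $\ip ua=\ip ub=\ip vb=0$ and $\ip va=\epsilon$.
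\medskip

The hypothesis reads
\[
\ip ua+(1-t^{-1})\ip ub-q\ip va-q(1-t^{-1})\ip vb=-\epsilon q.
\]
Setting $t=1$ gives $\ip ua=0$. If $\ip vb\neq0$, then $\ip ub=\ip va=0$. The left side then has four nonzero coefficients, and the right side has at most two. So $\ip vb=0$, and $qc=(1-t^{-1})\ip ub$, where $c=\ip va-\epsilon$ has at most two nonzero coefficients.

List the coefficients of $c$ cyclically, in the order of the exponents $0,2d,4d,\dots$ modulo $\ell$. If $\ip ub\ne0$, this list consists of two constant runs with different values. The length $m$ of either run satisfies $2dm\equiv\pm1\pmod\ell$, so $m\ge(\ell-1)/2d>2$. This is impossible. Thus $\ip ub=0$, the list is constant, and $c=0$. This proves Claim 1.

Apply the claim to the long indices. For the family of $h_1$, it gives $v_j=a$ and shows that $u_j$ is orthogonal to $a$ and $b$. For any other family, whose vectors we mark with primes, it shows that $a'$ and $u_j'$ are orthogonal to $a$ and $b$.

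Now let $j\ge2$ and $w_j=1$. Then $\rho_j$ is a sum of two orthogonal unit vectors, and
\[
\ip{\rho_j}a+(1-t^{-1})\ip{\rho_j}b=-1.
\]
In particular, $\ip{\rho_j}a\ne0$. If also $\ip{\rho_j}b\ne0$, then $\rho_j\in Ra+Rb$. For a long index $i$, \eqref{eq-rho} then gives $q_i=-q_i\ip a{\rho_j}$. So $\ip{\rho_j}a=-1$, and the displayed equation gives $\ip{\rho_j}b=0$ after all. Hence $\rho_j=u_j-a$, where the unit vector $u_j$ is orthogonal to $a$ and $b$. For another family, $\ip{u_j'-a'}{h_1}=0$ shows that $u_j'$ is orthogonal to $a$ and $b$ too.

We now have $\rho_j=u_j-q_ja$ for all $j\ge2$ in every family. By \eqref{eq-rho} and the orthogonality of the families, all the vectors $a,u_2,\dots,u_n$ of all the families are mutually orthogonal. Together with one vector $b$, they give $Nn+1$ mutually orthogonal unit vectors, a contradiction.

\medskip
\noindent\textbf{Case 2.} $\kappa=0$ and $k\ge3$.
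\medskip

Put $x=t^2$. Denote the vectors with weight $1-x^d$ by $h_{d,1},\dots,h_{d,k-d}$, where $h_{1,1}=h_1$. The corresponding $q_j$ is $1+x+\dots+x^{d-1}$. The module $\Phi$ is generated by the differences $h_{d,i}-h_{d,i+1}$ and the vectors
\[
y_d=h_{d,1}-h_{d-1,1}-x^{d-1}h_{1,2},\qquad2\le d\le k-1.
\]
Since $\ip{y_d}{y_d}=3$, each $y_d$ is a sum of three orthogonal unit vectors. By Lemma \ref{lem-chain} with $v=h_1$, there are orthogonal unit vectors $e_1,\dots,e_{k-1}$ with $h_{1,i}-h_{1,i+1}=e_i-e_{i+1}$, and the differences with $d\ge2$ are orthogonal to them.

\medskip
\noindent\textbf{Claim 2.} The $e_i$ can be chosen so that $\ip y{e_i}=\ip y{h_{1,i}}$ for all $y\in\Phi$ and all $i$.
\medskip

The discrepancy $\mu=\ip y{e_i-h_{1,i}}$ is independent of $i$. It vanishes when $y$ is one of the differences, so it remains to consider $y=y_d$.

The coefficients of $y_2$ on the $e_i$ are $\mu-1,\mu-x,\mu,\dots,\mu$, and each is zero or a trivial unit. The first two force $\mu=0$ or $\mu=1+x$. The latter is possible only if $k=3$, and then replacing $(e_1,e_2)$ by $(-e_2,-e_1)$ makes $\mu=0$.

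For $d\ge3$, the coefficient of $y_d$ on $e_2$ is $\mu-x^{d-1}$, and the other $k-2$ coefficients equal $\mu$. At most two are nonzero, because $y_d$ pairs nontrivially with $h_{d-1,1}-h_{d-1,2}$, which is orthogonal to the $e_i$. So $\mu\ne0$ forces $k=4$, $d=3$, and $\mu=x^2$. In that case
\[
y_3=x^2(e_1+e_3)+u,\qquad y_2=-e_1-xe_2+u',
\]
where $u,u'$ are unit vectors orthogonal to the $e_i$. Since $\ip{y_3}{y_2}=x-1$, we get $\ip u{u'}=x^2+x-1$, which is impossible. This proves Claim 2.

Put $u_1=e_1$ and $u_j=\rho_j+q_je_1$ for $j\ge2$. By Claim 2 and \eqref{eq-rho}, these are mutually orthogonal unit vectors. If a vector is orthogonal to $\Phi$, its component in their span has the form $\lambda\sum_j\bar q_ju_j$ with $\lambda\in R$. At least two of the $q_j$ equal $1$, and at least one equals $1+x$. All of them are invertible in $R_\Q$. For $\lambda\ne0$, the element $(1+\bar x)\lambda$ is nonzero and is even at $t=1$. So the component has squared Euclidean length at least $4$.

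The generators of $\Phi$ listed above have squared length at most $3$. Thus those of one family are orthogonal to the $u_j$ of every other family. Each $u_j$ occurs in some generator of its own family, so the vectors $u_{s,j}$ of all the families $s=1,\dots,N$ form an orthonormal basis.

In the first family, $h_1-u_{1,1}$ is orthogonal to every module $\Phi$. Hence
\[
h_1=u_{1,1}+\sum_s\lambda_s\sum_j\bar q_ju_{s,j}
\]
for some $\lambda_s\in R$, and \eqref{eq-gram} gives
\begin{equation}\label{eq-lambda}
\lambda_1+\bar\lambda_1+\Bigl(\sum_jq_j\bar q_j\Bigr)\sum_s\lambda_s\bar\lambda_s=z(1-x)(1-\bar x).
\end{equation}
Since $\sum_jq_j(1)^2\ge6$, setting $t=1$ shows that every $\lambda_s(1)$ is zero. So $\|q_j\lambda_s\|^2\ge2$ whenever $\lambda_s\ne0$.

The constant term of the right side of \eqref{eq-lambda} is $4$. Let $c$ be the constant term of $\lambda_1$. If $\lambda_1\ne0$, then $c+\|\lambda_1\|^2\ge1$, with equality only for $\lambda_1=t^m-1$. Hence a nonzero $\lambda_1$ contributes at least $2+2(n-2)\ge4$ to the constant term of the left side. A nonzero $\lambda_s$ with $s>1$ contributes at least $2n\ge6$. It follows that $\lambda_s=0$ for $s>1$, that $n=3$, and that $\lambda_1=t^m-1$ with $\|(1+x)\lambda_1\|^2=2$. The last condition gives $t^m=x^{\pm1}$. The left side of \eqref{eq-lambda} then involves only $1,t^{\pm2},t^{\pm4}$, but the coefficient of $t$ on the right side is $-1$. This is a contradiction.
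\end{proof}

The excluded pair $(k,\kappa)=(2,0)$ corresponds to $P(5,-3,r)$ with determinant $|2r-15|=1$. Since $r$ is even, this is $P(5,-3,8)$, the mirror image of $P(3,-5,-8)$.

\begin{lemma}\label{lem-last}
The knot $P(5,-3,8)$ is not rationally slice.
\end{lemma}

\begin{proof}
Otherwise Proposition \ref{prop-standard} and Lemma \ref{lem-filling}, with $N=n=1$, give $g\in R$ such that $g\bar g=1+z(1-t^2)(1-t^{-2})$. By Lemma \ref{lem-large}(b), there are $c>0$ and $G\in\Lambda$ with
\[
G\bar G=5-(t^c+t^{-c})-2(t^{2c}+t^{-2c})+(t^{3c}+t^{-3c}).
\]
A binomial cannot satisfy this, so $G$ has five nonzero coefficients, all $\pm1$. We may assume that their exponents are $0<a_1<a_2<a_3<3c$, with $a_2\le3c/2$. The two extreme coefficients are equal. Among the ten positive differences of exponents, $2c$ occurs, and exactly the values $c$ and $3c$ occur an odd number of times.

The largest difference below $3c$ is $\max(a_3,3c-a_1)\ge2c$. It must occur twice, so $a_3=3c-a_1$. The four differences between $\{a_1,a_3\}$ and $\{0,3c\}$ then pair off. Thus $c$ is the unique value occurring an odd number of times among
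\[
3c-2a_1,\qquad a_2,\qquad3c-a_2,\qquad a_2-a_1,\qquad a_3-a_2.
\]
If $a_2=3c/2$, this forces $a_1=c$. But then $t^{3c/2}$ has coefficient $\pm2$ in $G\bar G$. If $a_2<3c/2$, then $3c-a_2$ can only be paired with $3c-2a_1$, so $a_2=2a_1$. The remaining values are $2a_1$, $a_1$, and $3c-3a_1$. Two of them are equal only if $a_1=3c/5$ or $a_1=3c/4$, and in neither case is the third equal to $c$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first check that (b) implies (a). The knot $P(p,-p,r)$ is obtained by attaching one band to a two-component unlink, so it is ribbon. For odd $p,q$, the knot $P(1,p,q)$ is the double twist knot whose bands have $(p+1)/2$ and $(q+1)/2$ full twists. For $q=-p-4$, these numbers sum to $-1$, and the knot is ribbon; see \cite{Lis07}. For $q=-p-2$, they sum to zero, and the knot is strongly negative amphichiral and hence rationally slice \cite{Cha07,Kaw09}. Clearly (a) implies (c).

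Now suppose that $\#_NK$ is rationally slice for some $N\ge1$, and take $\ell$ sufficiently large. If two odd parameters sum to zero, then (b) holds, so assume otherwise. If all parameters are odd, then (b) follows from Lemmas \ref{lem-odd} and \ref{lem-multiple}.

If one parameter is even, then $\sigma(K)=0$ lets us assume that $K=P(2k+1,1-2k,r)$. For $k\le1$, the knot $K$ is a twist knot by Lemma \ref{lem-filling}. Every twist knot is, up to mirror image, $P(1,1,p)$ for some odd $p$, so the odd case applies. For $k\ge2$, apply Proposition \ref{prop-standard} to $N$ copies of the cobordism in Lemma \ref{lem-filling}, with each $B_s=B^4$. All the cores lie in $U$, which is standard of rank $Nn$. By Lemma \ref{lem-even}, we must have $(k,\kappa)=(2,0)$.

Thus (c) implies (b) unless $K$ is $P(3,-5,-8)$ or its mirror image. By Lemma \ref{lem-last}, these two knots are not rationally slice. So (a) implies (b) without exception.
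\end{proof}

\end{document}
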